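\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}

\title[Non-universality of the Hou--Luo blowup]{Non-universality of the self-similar blowup\\ in the Hou--Luo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Hou and Huang proved that the Hou--Luo model has a stable self-similar singularity at its stagnation point. Their computations suggested that this singularity attracts all smooth, odd, nondegenerate data with the Hou--Luo signs. We show that it does not. We give explicit rational data in this class whose solutions blow up while the strain at the stagnation point stays bounded. Such data contain a set that is open in a weighted Sobolev norm and dense with respect to every H\"older norm of the density of exponent less than one. For a class of data vanishing near the stagnation point, the first singularity forms at a positive distance from it, as in recent simulations of Chen, Huang and Li. The proof uses no computer assistance. It rests on a convexity property of the entropy of the density gradient.
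\end{abstract}

\maketitle

\section{Introduction}

Luo and Hou \cite{LH} found numerically that an axisymmetric Euler flow in a cylinder can become singular at a stagnation point on the wall. To describe the motion along the wall they introduced the HL model
\begin{equation}\label{eq:HL}
\om_t+u\om_x=\te_x,\qquad \te_t+u\te_x=0,\qquad u_x=H\om,
\end{equation}
where $Hf(x)=\frac1\pi\,\mathrm{P.V.}\int_\R\frac{f(y)}{x-y}\,dy$. In their scenario $\om$ and $\te_x$ are odd and nonnegative for $x>0$, so the flow converges toward the origin.

Choi, Hou, Kiselev, Luo, \v Sver\'ak and Yao \cite{CHKLSY} proved finite time blowup for \eqref{eq:HL} with these signs, by an argument that does not locate the singularity. Chen, Hou and Huang \cite{CHH} then showed, with computer assistance, that a small ball of data leads to an asymptotically self-similar singularity at $x=0$. An analytic construction of a profile was given in \cite{HQWW}, and its finite codimension stability was proved in \cite{HL}. The method of \cite{CHH} was carried over to the Boussinesq and Euler equations with boundary in \cite{CH}. Euler singularities without boundary have since been obtained by a different, multiscale mechanism \cite{OAI,ABC}.

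These self-similar results concern data close to a profile. It is natural to ask how large the basin of attraction really is. In \cite[Sections 5.5 and 8]{CHH}, computations from several very different data led the authors to suggest that the rescaled solution reaches the same profile for all smooth data with $\te_0(0)=0$ such that
\begin{equation}\label{eq:class}
\om_0,\ \te_{0,x}\ \text{are odd},\qquad \om_{0,x}(0),\ \te_{0,xx}(0)>0,\qquad \om_0,\ \te_{0,x}>0\ \text{ for } x>0 .
\end{equation}
They raised the question of a rigorous justification. More recently, Chen, Huang and Li \cite{CHL} observed numerically that \emph{degenerate} data, for which the middle condition fails, first blow up away from the origin.

Our main result answers the question of \cite{CHH} in the negative. We state it informally here. The precise versions are Theorems \ref{thm2} and \ref{thm3}.

\begin{thm}\label{thm1}
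For all sufficiently small $\varepsilon>0$, the data
\begin{equation}\label{eq:example}
\om_0(x)=\frac{\varepsilon x}{1+x^4},\qquad \te_{0,x}(x)=\frac{\varepsilon x}{(x^2-1)^2+\varepsilon^2},\qquad \te_0(0)=0,
\end{equation}
satisfy \eqref{eq:class} and lead to blowup at a finite time $T$, while $u_x(0,t)$, $\om_x(0,t)$ and $\te_{xx}(0,t)$ remain bounded on $[0,T)$. In particular, the solution does not approach a self-similar profile centered at the origin. This behavior is stable under small smooth perturbations within the class. It can be produced from any sufficiently decaying data satisfying \eqref{eq:class} by a change of $\te_0$ that is arbitrarily small in $C^\beta$, for any $\beta<1$.
\end{thm}

The same argument applies to degenerate data. When $\te_0$ vanishes near the origin and has a steep front, the solution vanishes on a fixed neighborhood of the origin until it blows up. This proves, for such data, the location of the first singularity reported in \cite{CHL}.

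The result has the following limitations. It concerns the one-dimensional model only. It does not identify the profile of the new singularity, and it does not decide whether the \emph{steady} profile equation has a unique solution. For data satisfying \eqref{eq:class} we prove that no focusing takes place at the origin, in the sense of \eqref{eq:conf} and \eqref{eq:origin} below. We do not prove smoothness in a full neighborhood of the origin at time $T$.

Two of our tools come from earlier work. The first is the pointwise positivity of the commutator in Lemma \ref{lem:comm}, which was discovered on the circle by Bauer, Kolev and Preston \cite{BKP} in their study of a vorticity model equation. A related sign property was used in \cite{CHKLSY}. We need a quantitative form, which identifies this commutator with a Littlewood--Paley square function. The second is Lemma \ref{lem:ent}, an entropy version of the square function estimate of Chang, Wilson and Wolff \cite{CWW}. Both lemmas are proved in full.

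Section \ref{sec:outline} states the main results and explains the strategy. Section \ref{sec:entropy} establishes the convexity of the entropy, and Section \ref{sec:life} turns it into a bound on the lifespan. Section \ref{sec:conf} shows that a short-lived solution cannot focus at the origin. Section \ref{sec:examples} completes the proofs, and Section \ref{sec:conclude} contains some remarks. The lemmas on the Hilbert transform are in the Appendix.

\section{Outline of the main ingredients}\label{sec:outline}

\subsection{Setting}
Let $Y$ be the space of odd functions $f$ with $(1+|x|)\partial_x^kf\in L^2(\R)$ for all $k\ge0$. Denote by $\cS$ the set of pairs $(\om_0,\te_0)$ such that $\om_0,\te_{0,x}\in Y$ are nonnegative on $(0,\infty)$ and $\te_0(0)=0$. Denote by $\cS_+\subset\cS$ the subset satisfying \eqref{eq:class}. We use the norm
\[
\|(\om_0,\te_0)\|_*=\|\langle x\rangle\om_0\|_{H^2}+\|\langle x\rangle\te_{0,x}\|_{H^2},\qquad \langle x\rangle=(1+x^2)^{1/2}.
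\]
The standard energy method (see \cite{CHKLSY}) gives a unique smooth solution with $u$ odd on a maximal interval $[0,T)$. The weight $\langle x\rangle$ is propagated because $u$ is Lipschitz. If $T<\infty$, then $\int_0^T\|u_x\|_\infty\,dt=\infty$.

We write
\[
U=-u,\qquad \kappa=-u_x=-H\om,\qquad \rho=\te_x,\qquad D_t=\partial_t+u\partial_x .
\]
For $x>0$,
\begin{equation}\label{eq:BS}
U(x)=\frac1\pi\int_0^\infty G(x,y)\,\om(y)\,dy,\qquad G(x,y)=\log\frac{x+y}{|x-y|}\ge0 .
\end{equation}
Let $X(z,t)$ be the flow of $u$. Then
\begin{equation}\label{eq:lag}
\te(X(z,t),t)=\te_0(z),\qquad D_t\rho=\kappa\rho,\qquad D_t\om=\rho .
\end{equation}
Hence the signs of $\rho$ and $\om$ are preserved, and $0<X(z,t)\le z$ for $z>0$.

\subsection{Dynamic rescaling formulation}
The rescaled solution of \cite{CHH} is
\[
\tilde\om(x,\tau)=C_\om\,\om(C_lx,t(\tau)),\qquad \tilde\te(x,\tau)=C_\om^2C_l^{-1}\,\te(C_lx,t(\tau)),\qquad \frac{dt}{d\tau}=C_\om .
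\]
For data in $\cS_+$, the factors $C_\om$ and $C_l$ start from $1$ and are chosen so that $\tilde\om_x(0,\tau)$ and $\tilde\te_{xx}(0,\tau)$ are constant in $\tau$. Equivalently,
\begin{equation}\label{eq:norm}
C_\om C_l\,\om_x(0,t)=\om_{0,x}(0),\qquad C_\om^2C_l\,\te_{xx}(0,t)=\te_{0,xx}(0).
\end{equation}
Attraction to a self-similar profile means that $(\tilde\om,\tilde\te)$ exists for all $\tau\geq 0$ and converges as $\tau\to\infty$.

\subsection{Main results}
For $K\ge1$, we say that $(\om_0,\te_0)\in\cS$ is \emph{$K$-admissible} if, for all $z>0$,
\begin{equation}\label{eq:adm}
\int_0^z\om_0\,dx\le K\te_0(z),\qquad \te_0(z)\le K\min\{z^2,1\},\qquad \te_0(1)\ge \frac1K,\qquad H\om_0\le K .
\end{equation}
These conditions involve no derivative of $\te_0$, so they allow arbitrarily steep fronts. Every element of $\cS_+$ is $K$-admissible for some $K$, because $\te_0(z)$ and $\int_0^z\om_0$ are then both comparable to $\min\{z^2,1\}$.

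\begin{thm}\label{thm2}
Let $(\om_0,\te_0)$ be $K$-admissible, and let $T\in(0,\infty]$ be the lifespan of the solution.

\textup{(a)} If $0<w<z\le1$, $\te_0(z)>0$ and $q=1-\te_0(z-w)/\te_0(z)$, then
\begin{equation}\label{eq:life}
\min\{T,1\}\le C_K\,\te_0(z)^{-1/2}\,w^{q/2}\,\big(\log(e/w)\big)^{1/4}.
\end{equation}

\textup{(b)} For every $\eta\in(0,1]$ there is $T_0=T_0(K,\eta)\in(0,1)$ such that, if $T\le T_0$, then
\begin{equation}\label{eq:conf}
\te(x,t)\le4K^2\,\te_0\big((1+\eta)x\big),\qquad \int_0^x\om(y,t)\,dy\le(K+1)\,\te(x,t)
\end{equation}
for all $x>0$ and $t<T$. Consequently,
\begin{equation}\label{eq:origin}
\sup_{t<T}\big(|u_x(0,t)|+|\om_x(0,t)|+|\te_{xx}(0,t)|\big)\le C_K .
\end{equation}

\textup{(c)} If $T\le T_0$ and the data lie in $\cS_+$, then $C_\om$ and $C_l$ stay between positive constants, and the rescaled solution blows up at a finite value of $\tau$.

\textup{(d)} If $T\le T_0$ and $\te_0=0$ on $[-r,r]$, then $\om$ and $\te$ vanish for $|x|\le r/(1+\eta)$ and all $t<T$.
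\end{thm}

\begin{thm}\label{thm3}
There is a set $\mathcal G\subset\cS_+$, relatively open in $\|\cdot\|_*$, on which $T<\infty$ and the conclusions of Theorem \ref{thm2}\textup{(b),(c)} hold with $\eta=1$ and some $K$. It contains the data \eqref{eq:example} for all small $\varepsilon$. Moreover, for every $(\om_0,\te_0)\in\cS_+$, $\beta\in(0,1)$ and $p\in[1,\infty)$, there are $(\om_0,\te_0^n)\in\mathcal G$ with
\[
\|\te_0^n-\te_0\|_{C^\beta}+\|\partial_x(\te^n_0-\te_0)\|_{L^p}\to0 .
\]
\end{thm}

Theorem \ref{thm3} is consistent with the stability theorem of \cite{CHH}, whose energy norm is much stronger than these norms.

\subsection{Main ingredients}
There are two difficulties. First, a front at $x_*>0$ has no symmetry. Its vorticity compresses the fluid on one side and stretches the fluid on the other, so the positive kernel that drives blowup at the origin is not available. Second, knowing that the lifespan is short does not locate the singularity. The kernel $G$ is unbounded, so strongly concentrated vorticity could in principle reach the origin in an arbitrarily short time.

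One quantity handles both difficulties: the entropy of $\rho$ between the origin and a given particle.
\begin{enumerate}
\item This entropy is convex in time, and its second derivative controls a square function of $\om$.
\item The square function controls the mean of $\om$, which grows at a rate exponential in the entropy. Large entropy therefore forces blowup quickly.
\item Read backwards, the same estimate says that the entropy is $O(\log\frac1{T-t})$. Since $G$ is logarithmic, mean particle speeds obey the same integrable bound. An induction over the dyadic levels of $\te$ then gives \eqref{eq:conf}.
\end{enumerate}

In Sections \ref{sec:entropy}--\ref{sec:conf} the data are $K$-admissible and $T_1=\min\{T,1\}$. Unless stated otherwise, constants depend only on $K$.

\section{Convexity of the entropy}\label{sec:entropy}

We first bound the circulation to the left of a particle.

\begin{lem}\label{lem:circ}
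For $z\in(0,\infty]$ and $t<T_1$,
\[
\Gamma(z,t):=\int_0^{X(z,t)}\om(x,t)\,dx\le(K+1)\,\te_0(z)\le K(K+1).
\]
\end{lem}

\begin{proof}
Let $z<\infty$. By \eqref{eq:lag} and Lemma \ref{lem:flux},
\[
\partial_t\Gamma=\int_0^{X}(\rho+\om H\om)\,dx\le\te_0(z).
\]
Integrate in time and use \eqref{eq:adm}. The case $z=\infty$ follows by monotone convergence.
\end{proof}

Fix $z\in(0,1]$ with $c:=\te_0(z)>0$, and define
\[
f(x,t)=\frac{\rho(x,t)}{c}\,\mathbf 1_{[0,X(z,t)]}(x),\qquad E(t)=\int f\log f\,dx,\qquad W(t)=\int\om f\,dx .
\]
The function $f$ is a probability density supported in $[0,1]$. Hence $E\ge0$ by Jensen's inequality, and also $W\ge0$. Moreover, $f\,dx$ is the image under the flow of the fixed measure $c^{-1}\te_{0,x}\mathbf 1_{[0,z]}\,dx$. Therefore $\frac{d}{dt}\int gf\,dx=\int (D_tg)f\,dx$ for smooth $g$.

\begin{prop}\label{prop:convex}
On $[0,T_1)$ we have
\begin{equation}\label{eq:system}
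E'\ge-K,\qquad W'\ge c\,e^{E},\qquad E''\ge\frac{(W-C_1)_+^2}{C_1(1+E)},
\end{equation}
where $C_1\geq 1$ depends only on $K$.
\end{prop}

\begin{proof}
Along trajectories on which $\rho>0$ we have $D_t\log\rho=\kappa$. Thus $E'=\int\kappa f\,dx$, and $E'(0)\ge-K$ by \eqref{eq:adm}. Applying $-H$ to $\om_t=U\om_x+\rho$ gives
\begin{equation}\label{eq:kappa}
D_t\kappa=-H\rho+\cC[\om],\qquad \cC[\om]:=U\,H\om_x-H(U\om_x).
\end{equation}
Lemma \ref{lem:flux}, applied to $\rho$, gives $\int(-H\rho)f\,dx\ge0$. Lemma \ref{lem:comm} gives $\cC[\om]\ge0$. Therefore
\[
E''\ge\int\cC[\om]\,f\,dx\ge0 ,
\]
which proves the first inequality. By Jensen's inequality for the measure $f\,dx$,
\[
W'=\int\rho f\,dx=c\int f\cdot f\,dx\ge c\,e^{E}.
\]
Finally, Lemma \ref{lem:circ} gives $\|\om\|_{L^1(\R)}\le2K(K+1)$. Lemma \ref{lem:ent} then yields
\[
W\le\tfrac2\pi K(K+1)+\big(2(E+C_0)E''\big)^{1/2},
\]
which is the third inequality.
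\end{proof}

\section{Estimate of the lifespan}\label{sec:life}

\begin{prop}\label{prop:life}
For all $t\in[0,T_1)$,
\begin{equation}\label{eq:TE}
T_1-t\le C\,\big(c\,e^{E(t)}\big)^{-1/2}\big(1+E(t)\big)^{1/4}.
\end{equation}
In particular,
\begin{equation}\label{eq:Ebound}
E(t)\le4\log\frac{C}{\sqrt c\,(T_1-t)} .
\end{equation}
\end{prop}

\begin{proof}
Fix $t_0<T_1$, and set $A=ce^{E(t_0)}$ and $L=1+E(t_0)\geq 1$. If $A\le1$, then \eqref{eq:TE} at $t_0$ is trivial, so we assume $A>1$. Put
\[
h=BA^{-1/2}L^{1/4},
\]
where $B$ is a large constant depending only on $K$.

We claim that if $t_0+h<T_1$, then $E$ reaches the value $E(t_0)+1$ by time $t_0+h$. Suppose it does not. Since $h\le1$, the first inequality in \eqref{eq:system} gives $E\ge E(t_0)-K$ on $[t_0,t_0+h]$. By the second inequality, on $[t_0+h/2,t_0+h]$ we have
\[
W\ge\tfrac12e^{-K}Ah\ge\tfrac12e^{-K}B\ge2C_1 ,
\]
provided $B$ is large. On this interval $1+E\le2L$, so the third inequality gives $E''\ge c_1A^2h^2/L$ with $c_1=c_1(K)>0$. Since $E''\ge0$ throughout,
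\[
E(t_0+h)\ge E(t_0)-K+\frac{c_1A^2h^4}{8L}=E(t_0)-K+\frac{c_1B^4}{8}.
\]
For $B$ large this exceeds $E(t_0)+1$, a contradiction. The claim follows.

We now iterate the claim. Passing from the value $E(t_0)+j$ to the value $E(t_0)+j+1$ takes time at most
\[
h_j=B(Ae^j)^{-1/2}(L+j)^{1/4}\le h\,e^{-j/2}(1+j)^{1/4}.
\]
If $T_1-t_0>\sum_{j\ge0}h_j$, then $E$ is unbounded on a compact subinterval of $[0,T_1)$, which is impossible. This proves \eqref{eq:TE}. Estimate \eqref{eq:Ebound} follows from $1+E\le e^{E}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(a)}]
At time $0$, the density $f$ has mass $q$ on an interval of length $w$, and mass $1-q$ on an interval of length at most $1$. Jensen's inequality on each interval gives
\[
E(0)\ge q\log\frac qw+(1-q)\log(1-q)\ge q\log\frac1w-\log2 .
\]
The function $s\mapsto e^{-s/2}(1+s)^{1/4}$ decreases on $[0,\infty)$. Hence in \eqref{eq:TE} at $t=0$ we may replace $E(0)$ by $(q\log\frac1w-\log2)_+$. This gives \eqref{eq:life}.
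\end{proof}

\section{Absence of focusing at the origin}\label{sec:conf}

In this section $T\le T_0<1$, so that $T_1=T$. Constants may also depend on $\eta$.

\subsection{Dyadic levels and barriers}
For $k\ge0$ let $c_k=2^{-k}\te_0(1)$. Choose $1=z_0>z_1>\cdots$ with $\te_0(z_k)=c_k$. By \eqref{eq:adm},
\begin{equation}\label{eq:levels}
K^{-1}2^{-k}\le c_k\le K2^{-k},\qquad z_k\ge K^{-1}2^{-k/2}.
\end{equation}
Define
\[
\delta_k=\frac\eta4(1-2^{-1/4})\,2^{-k/4},\qquad \varepsilon_k=\sum_{i=0}^k\delta_i<\frac\eta4,\qquad \varepsilon_{-1}=0,
\]
and the barriers
\[
b_k(t)=z_{k+1}(1-\varepsilon_k-Vt).
\]
The constant $V=V(K,\eta)$ is fixed in \eqref{eq:far} below. We require $VT_0\le\eta/4$, so that
\begin{equation}\label{eq:blow}
b_k(t)\ge(1-\eta/2)z_{k+1}\ge \frac{z_{k+1}}{1+\eta}\ge\frac{z_{k+1}}2 .
\end{equation}

\begin{prop}\label{prop:barrier}
If $T_0$ is sufficiently small, depending only on $K$ and $\eta$, then $X(z_k,t)>b_k(t)$ for all $k\ge0$ and $t<T$.
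\end{prop}

\begin{proof}
We argue by induction on $k$. Assume the statement for all smaller indices; there is nothing to assume when $k=0$. Put
\begin{gather*}
g(t)=z_{k+1}(1-\varepsilon_{k-1}-Vt)=b_k(t)+z_{k+1}\delta_k,\\
e(t)=\int_{z_{k+1}}^{z_k}\big(g(t)-X(z,t)\big)_+\,\te_{0,x}(z)\,dz .
\end{gather*}
The function $e$ is locally Lipschitz, and $e(0)=0$.

For $k\ge2$, split $U=U_n+U_f$ in \eqref{eq:BS}. Here $U_n$ is generated by the vorticity on $(0,X(z_{k-2},t))$, and $U_f$ by the rest. For $k=0,1$ set $U_n=U$ and $U_f=0$.

\smallskip
\noindent\emph{Step 1: the far part.}
Let $S_0=[z_0,\infty)$ and $S_j=[z_j,z_{j-1})$ for $j\ge1$. The field $U_f$ is generated by the vorticity on the sets $X(S_j,t)$ with $0\le j\le k-2$. By Lemma \ref{lem:circ} and \eqref{eq:levels}, the integral of $\om$ over $X(S_j,t)$ is at most $C2^{-j}$.

Let $0<x\le g(t)$ and $y\in X(S_j,t)$. By the induction hypothesis, $y>b_j(t)$. Since $z_{k+1}\le z_{j+1}$ and $j+1\le k-1$,
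\[
\frac xy\le\frac{1-\varepsilon_{k-1}-Vt}{1-\varepsilon_j-Vt}\le1-\delta_{j+1}.
\]
The function $r\mapsto r^{-1}\log\frac{1+r}{1-r}$ increases on $(0,1)$. Hence $G(x,y)\le2\frac xy\log\frac2{\delta_{j+1}}$. By \eqref{eq:levels} and \eqref{eq:blow}, $y\ge2^{-(j+1)/2}/(2K)$. Summing over $j$, we obtain
\begin{equation}\label{eq:far}
U_f(x,t)\le Cx\sum_{j\ge0}2^{-j/2}\log\frac2{\delta_{j+1}}=:Vx\le Vz_{k+1}=-g'(t).
\end{equation}
The constant $V$ defined in this way does not depend on $k$ or $T_0$.

\smallskip
\noindent\emph{Step 2: the near part.}
Let $f_k$ and $E_k$ be the density and the entropy of Section \ref{sec:entropy} for $z=z_k$. For $x\in(0,1]$ we have $G(x,y)\le\log(1+2/|x-y|)$. Therefore $\int_0^1e^{G(x,y)/2}\,dx\le5$ for every $y>0$. Jensen's inequality gives
\[
\int \phi f_k\,dx\le E_k+\log\int_0^1e^\phi\,dx .
\]
Taking $\phi=G(\cdot,y)/2$, we find
\[
\int G(x,y)f_k(x,t)\,dx\le2E_k(t)+2\log5 .
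\]
By Lemma \ref{lem:circ} and \eqref{eq:levels}, the vorticity generating $U_n$ has integral at most $Cc_k$; this includes the cases $k=0,1$. Using \eqref{eq:BS}, \eqref{eq:Ebound} and \eqref{eq:levels}, we get
\begin{equation}\label{eq:near}
\int U_nf_k\,dx\le Cc_k\Big(1+k+\log\frac1{T-t}\Big).
\end{equation}

\smallskip
\noindent\emph{Step 3: closing the induction.}
We have $\partial_t(g-X)=g'+U_f(X)+U_n(X)$. By \eqref{eq:far}, this is at most $U_n(X)$ wherever $X\le g$. Since $U_n\ge0$, it follows that $e'\le c_k\int U_nf_k\,dx$ for almost every $t$. Integrating \eqref{eq:near} gives
\begin{equation}\label{eq:upper}
e(t)\le Cc_k\,2^{-k}(1+k)\,T\big(1+\log(1/T)\big).
\end{equation}
Suppose that $X(z_k,t)\le b_k(t)$ for some $t<T$. The flow is monotone, so $g(t)-X(z,t)\ge z_{k+1}\delta_k$ for all $z\in[z_{k+1},z_k]$. Hence
\begin{equation}\label{eq:lower}
e(t)\ge c_{k+1}z_{k+1}\delta_k\ge C^{-1}c_k\,2^{-3k/4}.
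\end{equation}
The sequence $(1+k)2^{-k/4}$ is bounded. Thus \eqref{eq:upper} and \eqref{eq:lower} are incompatible once $T_0$ is small, and the required smallness does not depend on $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(b)--(d)}
The second inequality in \eqref{eq:conf} is Lemma \ref{lem:circ}. For the first, we may assume $\te(x,t)>0$. Let $k\ge0$ be the smallest index with $\te(x,t)>c_k$. Then
\[
x>X(z_k,t)>\frac{z_{k+1}}{1+\eta},
\]
and therefore $\te_0((1+\eta)x)\ge c_{k+1}$. If $k\ge1$, then $\te(x,t)\le c_{k-1}=4c_{k+1}$. If $k=0$, then $\te(x,t)\le K\le2K^2c_1$. This proves \eqref{eq:conf}, and (d) follows immediately.

By \eqref{eq:conf} and \eqref{eq:adm}, both $\te(x,t)$ and $\int_0^x\om$ are at most $C_K\min\{x^2,1\}$. This bounds $\te_{xx}(0,t)$ and $\om_x(0,t)$. It also gives
\[
0\le\kappa(0,t)=\frac2\pi\int_0^\infty\frac{\om}{x}\,dx=\frac2\pi\int_0^\infty\Big(\int_0^x\om\Big)\frac{dx}{x^2}\le C_K ,
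\]
which completes the proof of \eqref{eq:origin}.

For (c), we differentiate \eqref{eq:HL} at the origin:
\[
\frac d{dt}\om_x(0,t)=\kappa(0,t)\,\om_x(0,t)+\te_{xx}(0,t),\qquad \frac d{dt}\te_{xx}(0,t)=2\kappa(0,t)\,\te_{xx}(0,t).
\]
Both quantities start positive, increase, and remain bounded. By \eqref{eq:norm}, $C_\om$ and $C_l$ stay between positive constants. The time $T$ therefore corresponds to the finite rescaled time $\int_0^TC_\om^{-1}\,dt$, at which the rescaled solution blows up. \qed

\section{Construction of the initial data}\label{sec:examples}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm3}}
Let $\mathcal G$ be the interior, in $(\cS_+,\|\cdot\|_*)$, of the set of data that for some $K$ are $K$-admissible and have lifespan $T\le T_0(K,1)$. Theorem \ref{thm2}(b),(c) applies on $\mathcal G$.

The norm $\|\cdot\|_*$ controls $\|H\om_0\|_\infty$ and the $C^1\cap L^1$ norms of $\om_0$ and $\te_{0,x}$. On $\cS_+$, the function $\te_0(z)$ is bounded below by a positive multiple of $\min\{z^2,1\}$. Hence a $K$-admissible element of $\cS_+$ has a neighborhood consisting of $2K$-admissible data. The right side of \eqref{eq:life} depends continuously on the data. We conclude that a $K$-admissible element of $\cS_+$ lies in $\mathcal G$ whenever the right side of \eqref{eq:life}, with constant $C_{2K}$, is less than $T_0(2K,1)$ for some $z$ and $w$.

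It therefore suffices to find families that are admissible with a fixed $K$ and along which the right side of \eqref{eq:life} tends to zero.

\smallskip
\noindent\emph{The explicit example.}
For the data \eqref{eq:example} with $0<\varepsilon<1$,
\[
\te_0(x)=\frac12\Big(\arctan\frac{x^2-1}\varepsilon+\arctan\frac1\varepsilon\Big).
\]
We check the four conditions in \eqref{eq:adm}.
\begin{itemize}
\item Since $(x^2-1)^2+\varepsilon^2\le2(1+x^4)$, we have $\om_0\le2\te_{0,x}$ on $(0,\infty)$.
\item We have $\te_0\le\pi/2$ everywhere, and $\te_0(z)\le z^2$ for $z\le1/2$.
\item We have $\pi/8\le\te_0(1)\le\pi/4$.
\item We have $\|H\om_0\|_\infty\le C\varepsilon$.
\end{itemize}
So the data are $7$-admissible for small $\varepsilon$. Take $z=1$ and $w=\varepsilon$. Then
\[
\te_0(1)-\te_0(1-\varepsilon)=\tfrac12\arctan(2-\varepsilon)\ge\pi/8,
\]
so $q\ge1/2$. The right side of \eqref{eq:life} is $O\big(\varepsilon^{1/4}(\log(e/\varepsilon))^{1/4}\big)$, which tends to zero.

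\smallskip
\noindent\emph{Density.}
Let $(\om_0,\te_0)\in\cS_+$ be $K$-admissible. Choose $\sigma>0$ and then $L>0$ such that
\[
(2+\sigma)\max\{\beta,1-1/p\}<2,\qquad q_0:=\frac{L}{L+K}>\frac2{2+\sigma}.
\]
Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. For small $\delta>0$ set
\[
\te_0^\delta(x)=\te_0(x)+L\delta^2\,\psi\Big(\frac{|x|-\delta}{w}\Big),\qquad w=\delta^{2+\sigma}.
\]
The pair $(\om_0,\te_0^\delta)$ belongs to $\cS_+$ and is $(K+L)$-admissible. Take $z=\delta+w$. Then $\te_0^\delta(z)\ge L\delta^2$. Since $\te_0(\delta)\le K\delta^2$, we also have $q\ge q_0$. The right side of \eqref{eq:life} is therefore
\[
O\big(\delta^{(2+\sigma)q_0/2-1}\,|\log\delta|^{1/4}\big),
\]
which tends to zero. Finally,
\[
\|\te_0^\delta-\te_0\|_{C^\beta}=O(\delta^2w^{-\beta})\to0,\qquad \|\partial_x(\te_0^\delta-\te_0)\|_{L^p}=O(\delta^2w^{1/p-1})\to0 .
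\]
This proves Theorem \ref{thm3}, and Theorem \ref{thm1} follows. \qed

\subsection{Degenerate data}
Let $\om_0=0$ and $\te_0(x)=\psi\big((|x|-1+w)/w\big)$, with $\psi$ as above and $w\le1/2$. These data are $4$-admissible, and \eqref{eq:life} applies with $z=1$ and $q=1$. Given $\eta$, Theorem \ref{thm2} shows that for small $w$ the solution blows up at a time
\[
T=O\big(w^{1/2}|\log w|^{1/4}\big).
\]
Up to that time it vanishes identically on $|x|\le(1-w)/(1+\eta)$. The first singularity thus forms when the front has covered an arbitrarily small fraction of its distance to the stagnation point.

Similarly, the data $\om_0=0$, $\te_0=x^{2n}/(1+x^{2n})$ are $2$-admissible. For $z=1$ and $w=1/n$ we have $q\ge1/2$. For large $n$, the solution blows up while \eqref{eq:conf} and \eqref{eq:origin} hold.

\section{Concluding remarks}\label{sec:conclude}

We have shown that the symmetry, sign and nondegeneracy conditions \eqref{eq:class} do not determine how the HL model blows up. The class contains the stable singularity of \cite{CHH}. It also contains an open set of data for which the solution breaks down while the strain at the origin is still bounded. Any universality theorem for the Hou--Luo profile therefore needs a further hypothesis that excludes steep fronts. The concavity properties of the profile in \cite{HQWW} suggest a natural candidate.

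The computations in \cite{CHL} indicate that the singularity away from the origin is itself self-similar, with a profile of one sign, and that the Boussinesq equations behave in the same way. Both statements remain open. Our convexity argument uses the one-dimensional identity \eqref{eq:kappa}, and we know no counterpart of it for the two-dimensional Biot--Savart law.

\appendix
\section{Properties of the Hilbert transform}

We write $\Lambda=H\partial_x$. Let $P_y=e^{-y\Lambda}$ be the Poisson semigroup and, in this appendix only, let $g^y=P_yg$. Set
\[
Q(g)(x)=2g\Lambda g-\Lambda(g^2)=\frac1\pi\int_\R\frac{(g(x)-g(x'))^2}{(x-x')^2}\,dx'\ge0 .
\]

\begin{lem}\label{lem:flux}
If $g\in Y$ is nonnegative on $(0,\infty)$, then $\int_0^bg\,Hg\,dx\le0$ for every $b>0$.
\end{lem}

\begin{proof}
For $x>0$,
\[
-Hg(x)=\frac1\pi\,\mathrm{P.V.}\int_0^\infty g(y)\Big(\frac1{y-x}+\frac1{y+x}\Big)dy .
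\]
Multiply by $g(x)$ and integrate over $(0,b)$. The contribution of $1/(y-x)$ from $(0,b)^2$ vanishes by antisymmetry. All other contributions are nonnegative.
\end{proof}

\begin{lem}\label{lem:comm}
For $\om\in Y$ and $U=\Lambda^{-1}\om$, the commutator in \eqref{eq:kappa} satisfies
\[
\cC[\om]=\int_0^\infty P_y\,Q(\om^y)\,dy\ge0 .
\]
\end{lem}

\begin{proof}
Write $\om=\int\hat\om(k)e^{ikx}dk$. Since $\hat\om\in H^1$ and $\hat\om(0)=0$, the function $\hat\om(k)/|k|$ is integrable near zero, so the integrals below converge absolutely. Both sides of the identity have the form
\[
\iint m(k,l)\,\hat\om(k)\hat\om(l)\,e^{i(k+l)x}\,dk\,dl .
\]
On the left, $m=\frac l{|k|}\big(\operatorname{sgn}l-\operatorname{sgn}(k+l)\big)$. This equals $2|l|/|k|$ when $kl<0$ and $|l|<|k|$, and vanishes almost everywhere else. Its symmetrization is
\[
\mathbf 1_{kl<0}\,\frac{\min\{|k|,|l|\}}{\max\{|k|,|l|\}} .
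\]
On the right,
\[
m=\int_0^\infty\big(|k|+|l|-|k+l|\big)\,e^{-y(|k|+|l|+|k+l|)}\,dy ,
\]
which is the same function.
\end{proof}

\begin{lem}\label{lem:ent}
There is an absolute constant $C_0\geq 1$ such that, for $\om\in Y$ and every bounded probability density $f$ supported in $[0,1]$,
\[
\int\om f\,dx\le\frac1\pi\|\om\|_{L^1(\R)}+\sqrt2\,\Big(C_0+\int f\log f\,dx\Big)^{1/2}\Big(\int\cC[\om]\,f\,dx\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
By Plancherel's theorem,
\begin{equation}\label{eq:split}
\int\om f=\int\om^1f^1+2\int_0^1\!\!\int f^y\,\Lambda\om^y\,dx\,dy .
\end{equation}
The first term is at most $\|\om^1\|_\infty\le\frac1\pi\|\om\|_{L^1}$.

Write $\Delta g=g(x)-g(x')$, so that
\[
\int g_1\Lambda g_2=\frac1{2\pi}\iint\frac{\Delta g_1\,\Delta g_2}{(x-x')^2}\,dx\,dx' .
\]
For $y>0$, the function $f^y$ is smooth and comparable to $(1+x^2)^{-1}$, and $\Lambda f^y=O\big((1+x^2)^{-1}\big)$. Since $\int f^y=1$, it follows that
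\[
I(y):=-\frac d{dy}\int f^y\log f^y\,dx=\frac1{2\pi}\iint\frac{\Delta f^y\,\Delta\log f^y}{(x-x')^2}\,dx\,dx' .
\]
The logarithmic mean of two positive numbers is at most their arithmetic mean. Thus
\[
(\Delta f^y)^2\le\Delta f^y\,\Delta\log f^y\cdot\frac{f^y(x)+f^y(x')}2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int f^y\Lambda\om^y\,dx\le I(y)^{1/2}\Big(\frac12\int f^yQ(\om^y)\,dx\Big)^{1/2}.
\end{equation}
Jensen's inequality gives $\int f^y\log f^y\le\int f\log f$. Since $f$ is supported in $[0,1]$, the function $f^1$ is comparable to $(1+x^2)^{-1}$ with absolute constants, so $-\int f^1\log f^1\le C_0$. Therefore
\[
\int_0^1I(y)\,dy\le C_0+\int f\log f .
\]
By the symmetry of $P_y$ and Lemma \ref{lem:comm},
\[
\int_0^1\!\!\int f^yQ(\om^y)\,dx\,dy\le\int\cC[\om]\,f\,dx .
\]
Insert \eqref{eq:CS} into \eqref{eq:split} and apply the Cauchy--Schwarz inequality in $y$.
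\end{proof}

\end{document}
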